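\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cZ{\mathcal{Z}}
\def\tY{\widetilde{Y}}

\begin{document}

\title{\bf The slope of $k$-gonal fibrations with arbitrary singular fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a sharp lower bound for the slope of a complex fibred surface whose general fibre is a cover of given degree. Nothing is assumed about the singular fibres, which may be non-reduced, or about the splitting type of the cover. The main result (Theorem \ref{main}) extends the slope inequalities for hyperelliptic and trigonal fibrations to every prime gonality, and to every degree when the monodromy is doubly transitive. It rests on a Durfee type inequality for arbitrary normal surface singularities (Theorem \ref{cover}).

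Let $f:S\to T$ be a relatively minimal fibration of genus $g\geq 2$ from a smooth projective surface onto a smooth curve. Set $K_f:=K_S-f^*K_T$ and $\chi_f:=\deg f_*\omega_f$. Xiao \cite{X} and Cornalba--Harris \cite{CH} proved that $K_f^2\geq \frac{4(g-1)}{g}\chi_f$, a bound attained by hyperelliptic fibrations. In the trigonal case Konno \cite{Kon} raised the constant to $\frac{14(g-1)}{3g+1}$. Stankova-Frenkel \cite{St} found the sharp constant $\frac{24(g-1)}{5g+1}$ for families of stable trigonal curves, and posed the problem of finding the exact bounds in higher gonality (\cite{St}, Section 13).

Later work includes bounds for trigonal and tetragonal families under genericity assumptions (\cite{BS}, \cite{BZ}, \cite{DP}), and the bounds of Lu and Zuo \cite{LZ}, which grow with the gonality. Sharp results with no restriction on the singular fibres were obtained by Cornalba and Stoppino \cite{CS} for double covers, and by Enokizono \cite{E1} for totally ramified cyclic covers. In those two cases the singularities of the cover can be resolved by blowing up the branch curve. No such procedure is available for general covers of higher degree.

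We say that $f$ is \emph{of type $(k,h)$} if there are a fibration $P\to T$ of genus $h$ and a dominant rational map $S\dashrightarrow P$ of degree $k$ over $T$. On general fibres we get a cover $C\to C'$, whose branch divisor has degree $b:=2g-2-k(2h-2)$. We call this cover \emph{uniform} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $k$ is prime;
\item[(b)] the monodromy group is doubly transitive;
\item[(c)] the cover is totally ramified over each branch point.
\end{enumerate}
For example, (b) holds if the cover does not factor and has at least one simple branch point.

\begin{theorem}\label{main}
Let $f$ be of type $(k,0)$ with uniform general fibre, where $k\geq 3$ and $g\geq \max\{\binom{k}{2},\,3k-4\}$. Then
$$K_f^2\ \geq\ \frac{24(k-1)(g-1)}{2(2k-1)(g-1)+k(k+1)}\ \chi_f .$$
For every $k$, equality with $\chi_f>0$ occurs in infinitely many genera.
\end{theorem}

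When $k\geq 6$ the condition on the genus is just $g\geq\binom k2$. At $g=\binom k2$ the constant is $6(k-2)/(k-1)$, which is the slope of a Lefschetz pencil of plane curves of degree $k+1$. In large genus the hypothesis involves only the general fibre.

\begin{corollary}\label{prime}
The inequality of Theorem \ref{main} holds for every relatively minimal fibration whose general fibre has prime gonality $k\geq 3$ and genus $g>(k-1)^2$.
\end{corollary}

For $k=3$ this is the constant of \cite{St}. For $k=5$ and $k=7$ the constants are $\frac{16(g-1)}{3g+2}$ and $\frac{72(g-1)}{13g+15}$. The method also applies to covers of irrational curves.

\begin{theorem}\label{irrational}
Let $f$ be of type $(k,h)$ with uniform general fibre, where $k\geq 3$, $h\geq 1$ and $(k+1)b\geq 6k(k-1)(h+1)$. Then
$$K_f^2\ \geq\ \frac{24(k-1)(g-1)}{2(2k-1)(g-1)-k(k+1)(h-1)}\ \chi_f .$$
For every $k$ and $h$, equality with $\chi_f>0$ occurs in infinitely many genera.
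\end{theorem}

The constants in both theorems are those found in \cite{E1} for cyclic covers.

To describe the inequality behind these results, let $\phi:Y\to P$ be a finite morphism of degree $k$ from a normal projective surface to a smooth one. Let $R$ be its ramification divisor and put $B:=\phi_*R$. On the normalization of the residual part of $Y\times_PY$, the diagonal cuts out a Weil divisor $Z$ (see Section 2). Let $\tY\to Y$ be the minimal resolution. For $y\in Y$ we write $n_y$ for the multiplicity and $\epsilon_y:=-K_y^2\geq 0$, where $K_y$ is the canonical cycle of $\tY$ over $y$. We define
$$\Lambda(\phi):=2R^2+Z^2+3K_P\cdot B-12\bigl(\chi(\OO_{\tY})-k\chi(\OO_P)\bigr).$$

\begin{theorem}\label{cover}
For every finite cover $\phi:Y\to P$ as above, with any monodromy,
$$\Lambda(\phi)\ \geq \sum_{y\in \mathrm{Sing}(Y)}\frac{2n_y-1}{n_y-1}\,\epsilon_y .$$
\end{theorem}

\begin{corollary}\label{hyper}
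An isolated singularity of multiplicity $n\geq 2$ of a hypersurface in $\mathbb C^3$ satisfies
$$-K^2\ \leq\ \frac{12(n-1)}{2n-1}\ p_g ,$$
and the constant is optimal for every $n$.
\end{corollary}

In view of Laufer's formula \cite{La}, the Durfee type inequality of Enokizono \cite{E2} corresponds to the constant $6$ here.

In Section 2 we write $\Lambda(\phi)$ as a sum of local terms, using a form of the double point formula (cf. \cite{Kl}). We then show that these terms cannot increase when the map is perturbed and the surface is kept fixed. The argument is a local version of the Riemann--Roch comparison in Koll\'ar's numerical criterion for relative Cartier divisors (\cite{Ko}, Chapter 2). This lets us replace $\phi$ by a general projection before each blow-up. Zariski's resolution by normalized blow-ups can then play the role that the canonical resolution has for double covers, which is carried out in Section 3. In Section 4 we bound $Z^2$ by the Hodge index theorem. That theorem is used for trigonal families in \cite{St}, and on a fibre product of two covers in Kulikov's work on Chisini's conjecture \cite{Ku}.

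We do not settle the slope problem for $g<\binom k2$, nor for non-uniform covers of composite degree. Some hypothesis on the cover is necessary, since double cover fibrations can have large genus and slope close to $4$.

\section{The diagonal divisor of a finite cover}

On normal surfaces we use Mumford's rational intersection numbers \cite{M}. They satisfy the projection formula and the Hodge index theorem, and they are negative definite on exceptional divisors. For divisors without common components they are sums of local contributions.

Let $\phi:Y\to P$ be a quasi-finite morphism from a normal surface to a smooth surface. It is flat, so $Y\times_PY$ is purely $2$-dimensional and generically reduced. Let $D_\phi$ be the normalization of the union of its components other than the diagonal $\Delta$, with projections $q_1,q_2:D_\phi\to Y$. The \emph{diagonal divisor} $Z$ is the divisorial part of the ideal $\mathcal I_\Delta\cdot\OO_{D_\phi}$.

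At a general point of a ramification curve we have $\phi(u,v)=(u,v^\ell)$. There $D_\phi$ has $\ell-1$ sheets $v'=\xi v$, where $\xi^\ell=1\neq\xi$, and $Z=\{v=0\}$ on each of them. If $\phi$ is finite of degree $k$, we therefore have for every Weil divisor $M$ on $Y$
\begin{equation}\label{push}
q_{1*}Z=R,\qquad q_{1*}q_1^*M=(k-1)M,\qquad q_{1*}q_2^*M=\phi^*\phi_*M-M .
\end{equation}
The same formulas hold with $q_1$ and $q_2$ exchanged.

\begin{definition}
A triple $\Phi=(x_1,x_2,z)$ of regular functions near $y\in Y$ is \emph{admissible at $y$} if
\begin{enumerate}
\item $\psi:=(x_1,x_2)$ is quasi-finite near $y$;
\item $\Phi$ is an immersion on a punctured neighbourhood of $y$;
\item $\zeta:=q_1^*z-q_2^*z$ vanishes identically on no component of $D_\psi$ which has a point over $(y,y)$.
\end{enumerate}
\end{definition}

We attach two numbers to such a triple. Write $\mathrm{div}(\zeta)=Z+Z'$, so that $Z'\geq 0$. If $\Phi$ is an immersion at a smooth point $u$, then $\zeta$ generates $\mathcal I_\Delta\cdot \OO_{D_\psi}$ at the points over $(u,u)$. Hence, locally, $Z$ and $Z'$ meet only over $(y,y)$. We let $\iota_y(\Phi)$ be the sum of their local intersection numbers at those points.

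Next, $d\Phi$ defines a section of $\OO(1)^{\oplus 3}$ on the threefold $\PP(T_{\tY})$ of tangent lines. Over a neighbourhood of $y$, all its zeros lie over $y$. We let $\nu_y(\Phi)$ be the degree of its localized top Chern class (\cite{Fu}, Section 14.1), and we set
$$\lambda_y(\Phi):=\nu_y(\Phi)-\iota_y(\Phi)+2\epsilon_y .$$

\begin{lemma}\label{corank}
If $Y$ is smooth at $y$ and $d\psi(y)\neq 0$, then $\lambda_y(\Phi)=0$.
\end{lemma}

\begin{proof}
We may assume that $\psi=(u,\varphi(u,v))$ in local coordinates. Then $D_\psi$ is the normalization of the reduced hypersurface in $(u,v,v')$-space defined by $(\varphi(u,v)-\varphi(u,v'))/(v-v')$. The divisors $Z$ and $Z'$ are cut out by $v-v'$ and by the analogous difference quotient of $z$. Thus $\iota_y(\Phi)=\dim\OO_{Y,y}/(\varphi_v,z_v)$. This is also the length of the zero scheme defining $\nu_y(\Phi)$.
\end{proof}

Now let $\phi:Y\to P$ be finite of degree $k$, with $Y$ and $P$ projective. Choose a very ample line bundle $L$ on $Y$ and general sections $z_0,z_1\in H^0(Y,L)$. Their common zeros are points where $\phi$ is \'etale. At any other point $y$, \'etale coordinates at $\phi(y)$ together with $z_1/z_0$ or $z_0/z_1$ form an admissible triple $\Phi_y$.

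\begin{proposition}\label{global}
One has $\Lambda(\phi)=\sum_y\lambda_y(\Phi_y)$.
\end{proposition}

\begin{proof}
We omit pull-backs to $\tY$ from the notation. The differential of $\phi$ and the form $z_0dz_1-z_1dz_0$ define a map $T_{\tY}\to T_P\oplus L^{\otimes 2}$, which is injective outside the preimage of a finite subset of $Y$. Computing the top Chern class on $\PP(T_{\tY})$ gives
$$\sum_y\nu_y(\Phi_y)=c_2\bigl(T_P+L^{\otimes 2}-T_{\tY}\bigr)=c_2\bigl(T_P-T_{\tY}\bigr)+2L\cdot R .$$
The section $z_0\boxtimes z_1-z_1\boxtimes z_0$ of $q_1^*L\otimes q_2^*L$ has divisor $Z+Z'$. By (\ref{push}),
$$\sum_y\iota_y(\Phi_y)=Z\cdot Z'=2L\cdot R-Z^2 .$$
Finally, Noether's formula and the equality $K_{\tY}^2=(\phi^*K_P+R)^2-\sum\epsilon_y$ give
\begin{align*}
c_2\bigl(T_P-T_{\tY}\bigr)&=k\,c_2(P)-K_P\cdot K_{\tY}+K_{\tY}^2-c_2(\tY)\\
&=2R^2+3K_P\cdot B-12\bigl(\chi(\OO_{\tY})-k\chi(\OO_P)\bigr)-2\sum_y\epsilon_y .
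\end{align*}
The three formulas together prove the claim.
\end{proof}

To follow $\iota_y$ in a family, we express it through lengths.

\begin{lemma}\label{length}
Let $Z,Z'$ be effective Weil divisors without common components on a normal algebraic surface $D$, and let $q\in D$. Then
$$\mathrm{length}_q\ \OO_D/\bigl(\OO_D(-mZ)+\OO_D(-mZ')\bigr)=m^2(Z\cdot Z')_q+O(m).$$
\end{lemma}

\begin{proof}
At a smooth point the formula holds with no error term. We may therefore compactify $D$, resolve the singularities other than $q$, and prove the formula summed over all points. Since $\OO(-mZ)\cap\OO(-mZ')=\OO(-mZ-mZ')$, it suffices to know that $\chi(\OO_D(mW))=\frac12m^2W^2+O(m)$ for every Weil divisor $W$.

On a resolution $\pi$ we have $\OO_D(mW)=\pi_*\OO(\lfloor m\pi^*W\rfloor)$. These line bundles have bounded degrees on the exceptional curves. By relative Kawamata--Viehweg vanishing, their $R^1\pi_*$ is computed on one fixed exceptional cycle, so it has bounded length. Riemann--Roch on the resolution finishes the proof.
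\end{proof}

\begin{proposition}\label{semicont}
Let $\Phi_s=(\psi_s,z_s)$ be a triple of regular functions near $(y,0)\in Y\times\mathbb A^1$, with $\Phi_0$ admissible at $y$. Let $U$ be a small analytic neighbourhood of $y$. For all small $s$ outside a countable set, $\Phi_s$ is admissible at every point of $U$, and
$$\lambda_y(\Phi_0)\ \geq\ \sum_{u\in U}\lambda_u(\Phi_s).$$
\end{proposition}

\begin{proof}
For small $s$ the map $\Phi_s$ is an immersion near $\partial U$, and hence outside a finite subset of $U$. By homotopy invariance of the localized Chern class, $\nu_y(\Phi_0)=\sum_u\nu_u(\Phi_s)$. It remains to prove that $\iota_y(\Phi_0)\leq\sum_u\iota_u(\Phi_s)$.

We work near $(y,y,0)$ on the threefold $\mathcal W:=\{(u,u',s):\psi_s(u)=\psi_s(u')\}$. Let $\cD$ be the normalization of the union of its non-diagonal components. The threefold $\mathcal W$ is smooth over $\mathbb A^1$ at the generic points of $\mathcal W_0$, and $\cD_0$ is a Cartier divisor on a normal variety. Hence $\cD_0$ is reduced, with normalization $D_{\psi_0}$. For general $s$ we have $\cD_s=D_{\psi_s}$.

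The function $\zeta=z_s(u)-z_s(u')$ vanishes on no component of $\cD_0$, hence on no component of a general fibre. This proves admissibility. Write $\mathrm{div}(\zeta)=\cZ+\cZ'$, where $\cZ$ is the divisorial part of $\mathcal I_\Delta\cdot\OO_\cD$. Let $\Sigma\subset\cD$ be the set of points over those $(u,u,s)$ for which $u$ is singular or $\Phi_s$ is not an immersion at $u$. It is finite over a small disc. Outside $\Sigma$ the divisors $\cZ$ and $\cZ'$ are Cartier and disjoint, and they restrict to the divisors $Z_s$ and $Z_s'$ attached to $\Phi_s$.

Put $I_m:=\OO_\cD(-m\cZ)$ and $I_m':=\OO_\cD(-m\cZ')$. The sheaf $Q_m:=\OO_\cD/(I_m+I_m')$ is supported on $\Sigma$. Let $r_m$ be its generic rank over the disc. For $s$ outside a countable set, all the $I_m$ and $I'_m$ restrict to reflexive ideals on $\cD_s$. Lemma \ref{length} then gives
\begin{equation}\label{rank}
r_m=m^2\sum_u\iota_u(\Phi_s)+O(m).
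\end{equation}
We also have $r_m=\dim Q_m/sQ_m-\dim Q_m[s]$, where $Q_m[s]$ is the kernel of multiplication by $s$. We estimate the two terms. Let $A$ be the semilocal ring of $\cD_0$ at the points over $(y,y)$, with radical $\mathfrak n$ and normalization $\overline A$.

In the exact sequence
$$0\longrightarrow\OO_\cD/(\zeta^m)\longrightarrow\OO_\cD/I_m\oplus\OO_\cD/I_m'\longrightarrow Q_m\longrightarrow 0$$
the function $s$ is a non-zero divisor on the middle term. Therefore
$$Q_m[s]\ \subset\ H^0_{\mathfrak n}(A/\zeta^mA)\ \subset\ H^1_{\mathfrak n}(A)=H^0_{\mathfrak n}(\overline A/A),$$
and $\dim Q_m[s]$ is bounded independently of $m$.

Next, $Q_m/sQ_m=A/J_m$ with $J_m:=(I_m+I'_m)A$. There is a natural map
$$A/J_m\longrightarrow\overline A/\bigl(\OO(-mZ_0)+\OO(-mZ_0')\bigr),$$
whose cokernel is a quotient of $(\overline A/A)\otimes A/J_m$. The module $\overline A/A$ has dimension at most $1$, and $J_m\supset J_1^{2m}\supset\mathfrak n^{am}$ for a fixed $a$. So this cokernel has length $O(m)$. Lemma \ref{length} now yields $r_m\geq m^2\iota_y(\Phi_0)-O(m)$, and we conclude by (\ref{rank}).
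\end{proof}

\section{An inequality for normal surface singularities}

Let $y\in Y$ be a singular point of multiplicity $n$. On a resolution dominating the blow-up of $y$, the maximal ideal defines a cycle $\cE$ with $\cE^2=-n$. We set
$$p(y):=1-\chi(\OO_\cE),\qquad \gamma(y):=K\cdot\cE=n-2+2p(y).$$
These numbers do not depend on the resolution. The \emph{infinitely near singular points} of $y$ are $y$ itself and the singular points over $y$ obtained by repeatedly blowing up singular points and normalizing. By Zariski's theorem \cite{Z} there are finitely many of them.

We begin with the effect of one blow-up of the target. Let $\phi:Y\to P$ be a finite cover of projective surfaces as before. Let $P_1\to P$ be the blow-up of a point $o$, with exceptional curve $E$, and let $\phi_1:Y_1\to P_1$ be the normalization of $P_1$ in $\mathbb C(Y)$. Objects attached to $\phi_1$ carry the index $1$.

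\begin{lemma}\label{delta}
Let $H\subset Y$ be the preimage of a general hyperplane section of $P$ through $o$, and let $\delta$ be the sum of the delta invariants of its singular points. Then $2\delta=E\cdot B_1$. Moreover $p(y')\leq\delta$ for every singular point $y'$ infinitely near to a point of $\phi^{-1}(o)$.
\end{lemma}

\begin{proof}
Take a resolution $\pi:X\to Y$ dominating $Y_1$ and all the normalized blow-ups above. Then $\pi^*H=\widetilde H+\cE_o$, where $\cE_o$ is the pull-back of $E$ and $\widetilde H$ is the normalization of the reduced curve $H$. The sheaf $M:=R^1\pi_*\OO_X$ has finite length, so $\chi(\OO_H)=\chi(\OO_{\pi^*H})$. By adjunction,
$$2\delta=K_X\cdot\cE_o-\cE_o^2=R_1\cdot\phi_1^*E=E\cdot B_1 .$$

We now work over a neighbourhood of $o$, where $H$ has an equation $x$. The cycle $\cE'$ of the maximal ideal of $y'$ satisfies $\cE'\leq\pi^*H$. Hence $p(y')\leq h^1(\OO_{\cE'})\leq\dim M/xM$. The module $M$ is dual to $\omega_Y/\pi_*\omega_X$, and multiplication by $x$ has kernel and cokernel of equal length on either module. So
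$$\dim M/xM=\dim\omega_Y/(\pi_*\omega_X+x\,\omega_Y).$$
Identify $\omega_Y/x\,\omega_Y$ with $\omega_H$ by $\theta\mapsto\mathrm{Res}(\theta/x)$. By Grauert--Riemenschneider vanishing, $\pi_*\omega_X(\widetilde H)\to\pi_*\omega_{\widetilde H}$ is surjective. Since $x\,\omega_X(\widetilde H)\subset\omega_X$, the image of $\pi_*\omega_X$ in $\omega_H$ contains $\pi_*\omega_{\widetilde H}$, which has colength $\delta$.
\end{proof}

For $n\geq 2$ and real numbers $c,\gamma$, we define
\begin{align*}
Q_c(n,\gamma)&:=\frac{(2n-1)(n+\gamma)^2}{n(n-1)}-3(n+\gamma)-\frac{c\gamma^2}{n}\\
&\phantom{:}=\frac{(n+1)\gamma-n(n-2)}{n-1}-\Bigl(c-\frac{2n-1}{n-1}\Bigr)\frac{\gamma^2}{n}.
\end{align*}

\begin{proposition}\label{step}
Suppose that $y$ is the only singular point of $Y$, and write $n=n_y$ and $\gamma=\gamma(y)$. Let $\phi:Y\to\PP^2$ be given by a general net in a very ample linear system, and put $o:=\phi(y)$.
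\begin{enumerate}
\item Over a neighbourhood of $y$, the surface $Y_1$ is the normalized blow-up of $y$. Its singular points lie over $y$ and have multiplicity at most $n$.
\item One has $\gamma\geq n-2$.
\item If $c>0$ and $(n-2)(c-2)\leq 2$, then
$$\Lambda(\phi)-c\,\epsilon_y\ \geq\ \Lambda(\phi_1)-c\sum_{y_1\in Y_1}\epsilon_{y_1}+Q_c(n,\gamma).$$
\end{enumerate}
\end{proposition}

\begin{proof}
As the net is general, $\mathfrak m_o\OO_{Y,y}$ is a reduction of $\mathfrak m_y$, and $\phi$ is \'etale at the other points over $o$. So $\phi$ has local degree $n$ at $y$. The multiplicity of a point is at most the local degree of any finite map to a smooth surface, and (1) follows.

Let $\cE$ be the part of $\phi_1^*E$ over $y$. Then
$$w:=E\cdot B_1=\cE\cdot R_1=n+\gamma .$$
The curve $H$ of Lemma \ref{delta} has multiplicity $n$ at $y$, so $\delta\geq n-1$. As $2\delta=w$, this proves (2).

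For exceptional divisors we write $\langle M,M'\rangle:=-M\cdot M'$, a positive definite form. Let $\sigma:Y_1\to Y$ be the natural map and let $G$ be the part of $\sigma^*K_Y-K_{Y_1}$ over $y$. Since $\langle G,\cE\rangle=\gamma$, we can write $G=\frac{\gamma}{n}\cE+N$ with $\langle N,\cE\rangle=0$. In particular $\phi_{1*}N=0$. The minimal resolution of $Y_1$ dominates that of $Y$, so
\begin{equation}\label{eps}
\epsilon_y-\sum_{y_1}\epsilon_{y_1}\ \leq\ \|G\|^2=\frac{\gamma^2}{n}+\|N\|^2 .
\end{equation}
Furthermore $\sigma^*R-R_1=G+\cE=\frac wn\cE+N$, whence
\begin{equation}\label{ram}
R^2-R_1^2=\frac{w^2}{n}+\|N\|^2 .
\end{equation}

Consider the birational morphism $\tau:D_{\phi_1}\to D_\phi$ and the exceptional divisor $\Xi:=\tau^*Z-Z_1$. We have $Z^2-Z_1^2=\|\Xi\|^2$. Restrict $\phi_1$ to the degree $n$ cover of a neighbourhood of $E$ which lies over $y$, and let $q_1,q_2$ be the projections for this local cover. Put $e_1:=q_1^*\cE=q_2^*\cE$ and $e_2:=q_1^*N+q_2^*N$. For any divisor $M$ supported over $y$ we have $\Xi\cdot q_i^*M=-R_1\cdot M=(\frac wn\cE+N)\cdot M$. Together with (\ref{push}) in degree $n$, this gives
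$$\|e_1\|^2=n(n-1),\qquad \|e_2\|^2=2(n-2)\|N\|^2,\qquad\langle e_1,e_2\rangle=0,$$
$$\langle\Xi,e_1\rangle=w,\qquad\langle\Xi,e_2\rangle=2\|N\|^2 .$$
If $n=2$, then $e_2=0$ and therefore $N=0$. If $n>2$, then $2/(n-2)\geq c-2$. In both cases Bessel's inequality yields
\begin{equation}\label{bessel}
Z^2-Z_1^2\ \geq\ \frac{w^2}{n(n-1)}+(c-2)\|N\|^2 .
\end{equation}
Finally $K_{P_1}\cdot B_1=K_P\cdot B+w$. From (\ref{ram}) and (\ref{bessel}) we obtain
$$\Lambda(\phi)-\Lambda(\phi_1)\ \geq\ \frac{(2n-1)w^2}{n(n-1)}-3w+c\|N\|^2 .$$
Subtracting $c$ times (\ref{eps}) proves (3).
\end{proof}

\begin{theorem}\label{local}
Let $y$ be a point of a normal surface and let $c>0$. Suppose that every singular point $y'$ infinitely near to $y$ satisfies
\begin{equation}\label{cond}
(n_{y'}-2)(c-2)\leq 2\qquad\text{and}\qquad Q_c\bigl(n_{y'},\gamma(y')\bigr)\geq 0 .
\end{equation}
Then $\lambda_y(\Phi)\geq c\,\epsilon_y$ for every admissible triple $\Phi$ at $y$. In particular $\lambda_y(\Phi)\geq 0$ at smooth points.
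\end{theorem}

\begin{proof}
We use induction on the number of infinitely near singular points. The statement is local, so we may assume that $Y$ is projective and smooth away from $y$. For a suitable very ample $L$ we can write $\Phi=(a_1/a_0,\,a_2/a_0,\,z_1/z_0)$, where $a_i,z_j\in H^0(Y,L)$ and $a_0(y)z_0(y)\neq 0$.

Move $(a_0,a_1,a_2,z_0,z_1)$ along a general line in $H^0(Y,L)^{\oplus 5}$. For a small and very general parameter $s$ we get a triple $\Phi_s$ coming from a general net $\phi:Y\to\PP^2$ and a general pencil. The differential of $\phi$ vanishes at no smooth point, since this is a condition of codimension $4$ on the net. Lemma \ref{corank} and Propositions \ref{semicont} and \ref{global} give
$$\lambda_y(\Phi)\ \geq\ \lambda_y(\Phi_s)=\Lambda(\phi).$$

If $y$ is smooth, then $\lambda_y(\Phi_s)=0$ and we are done. Otherwise the induction hypothesis applies at every point of $Y_1$. By Proposition \ref{global} it gives $\Lambda(\phi_1)\geq c\sum\epsilon_{y_1}$. Proposition \ref{step} now shows that $\Lambda(\phi)\geq c\,\epsilon_y$.
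\end{proof}

\noindent\emph{Proof of Theorem \ref{cover}.}
For a singular point $y$ take $c=(2n_y-1)/(n_y-1)$. By Proposition \ref{step}, an infinitely near singular point has multiplicity $n\leq n_y$ and $\gamma\geq n-2$. So $c\leq(2n-1)/(n-1)$ and $Q_c(n,\gamma)\geq(n-2)/(n-1)$. Thus (\ref{cond}) holds, and we conclude by Theorem \ref{local} and Proposition \ref{global}.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{hyper}.}
By finite determinacy and Bertini's theorem, the germ occurs as the only singularity of a surface $Y\subset\PP^3$ of some degree $k$. Let $\phi:Y\to\PP^2$ be the projection from a general point. Then $Z$ and $R$ are Cartier, and their classes are the pull-backs of $\OO(1)$ and $\OO(k-1)$. Since $\phi_*\OO_Y=\bigoplus_{i=0}^{k-1}\OO(-i)$, we find
$$2R^2+Z^2+3K_{\PP^2}\cdot B=k(k-1)(2k-10)=12\bigl(\chi(\OO_Y)-k\bigr).$$
Therefore $\Lambda(\phi)=12\bigl(\chi(\OO_Y)-\chi(\OO_{\tY})\bigr)=12p_g$, and Theorem \ref{cover} gives the inequality.

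The germ $z^n=x^{mn}+y^{mn}$ has $-K^2=n((n-1)m-1)^2$ and $p_g=\sum_{i<n}\binom{im}{2}$. The ratio tends to $12(n-1)/(2n-1)$ as $m\to\infty$.
\hfill$\Box$

\section{The slope of a family of covers}

Let $f$ be of type $(k,h)$ with $k\geq 3$ and uniform general fibre. We take $P\to T$ relatively minimal and let $\phi:Y\to P$ be the normalization of $P$ in $\mathbb C(S)$. We write $K:=K_{P/T}$ and $\chi_P:=\chi(\OO_P)-(h-1)(g(T)-1)$. The letter $F$ denotes the class of a fibre over $T$, on any of the surfaces involved.

\begin{lemma}\label{uniform}
Every component $D'$ of $D_\phi$ satisfies
$$(Z\cdot F)_{D'}=\frac{b}{k(k-1)}\deg(D'/P).$$
\end{lemma}

\begin{proof}
Let $\Gamma\subset S_k$ be the monodromy group of $C\to C'$. The general fibre of $D'$ corresponds to a $\Gamma$-invariant set $O$ of ordered pairs of distinct sheets, with $|O|=\deg(D'/P)$. For $\sigma\in\Gamma$, put $r_\sigma(i,j):=1/\ell$ if $i$ and $j$ lie in a common cycle of $\sigma$ of length $\ell$, and $r_\sigma(i,j):=0$ otherwise. By the local description of $Z$, a branch point with monodromy $\sigma$ contributes $\sum_{(i,j)\in O}r_\sigma(i,j)$ to $(Z\cdot F)_{D'}$. On the whole of $D_\phi$ we have $Z\cdot F=b$. So it suffices to show that each contribution is proportional to $|O|$.

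In case (b) there is only one set $O$, and in case (c) the function $r_\sigma$ is constant. In the remaining case $k$ is prime and $\Gamma$ is not doubly transitive. By Burnside's theorem, $\Gamma$ is then a group of affine maps of $\mathbb F_k$ containing the translations. Hence $O$ is a union of sets $O_t=\{(i,i+t):i\in\mathbb F_k\}$ with $t\neq 0$.

If $\sigma$ is a translation, then $\sum_{O_t}r_\sigma=1$. Otherwise we may assume that $\sigma(i)=ui$, with $u$ of order $\ell>1$. For each $1\leq m<\ell$ the equation $i+t=u^mi$ has exactly one solution, so $\sum_{O_t}r_\sigma=(\ell-1)/\ell$. In both cases the sum does not depend on $t$.
\end{proof}

\begin{proposition}\label{hodge}
The number $\eta:=B^2/k-R^2$ is non-negative, and
$$2R^2+Z^2\ \leq\ \frac{2k-1}{k(k-1)}B^2-\frac{2(k-1)}{k-2}\,\eta .$$
\end{proposition}

\begin{proof}
The divisor $R-\frac1k\phi^*B$ has degree $0$ on $F$ and square $-\eta$. So $\eta\geq 0$ by the Hodge index theorem. Put $q:=\phi\circ q_1$ and consider on $D_\phi$ the divisor
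$$W:=Z-\frac{q_1^*R+q_2^*R}{k-2}+\frac{q^*B}{(k-1)(k-2)} .$$
On a component of degree $d$ over $P$, Lemma \ref{uniform} gives
$$W\cdot F=db\Bigl(\frac1{k(k-1)}-\frac2{k(k-2)}+\frac1{(k-1)(k-2)}\Bigr)=0 .$$
The Hodge index theorem, applied on each component, shows that $W^2\leq 0$. By (\ref{push}) we have $q_{1*}W=q_{2*}W=0$. Therefore
$$0\ \geq\ W^2=W\cdot Z=Z^2-\frac{2R^2}{k-2}+\frac{B^2}{(k-1)(k-2)} .$$
Substituting $R^2=B^2/k-\eta$ gives the claim.
\end{proof}

We set
$$\alpha:=\frac{k+1}{2(k-1)(g-1)},\qquad c:=\frac{2k-1}{k-1}-k(h-1)\alpha ,$$
so that $2c-3=\alpha b$. Theorems \ref{main} and \ref{irrational} both assert that $cK_f^2\geq 12\chi_f$. Put $\epsilon:=\sum_y\epsilon_y$. The definition of $\Lambda(\phi)$ and the fact that $\tY$ dominates $S$ give
\begin{align*}
12(\chi_f-k\chi_P)&=2R^2+Z^2+3K\cdot B-\Lambda(\phi),\\
K_f^2&\geq kK^2+2K\cdot B+R^2-\epsilon .
\end{align*}
Combining these with Proposition \ref{hodge}, we obtain
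\begin{equation}\label{master}
cK_f^2-12\chi_f\ \geq\ \Psi+\Bigl(\frac{2(k-1)}{k-2}-c\Bigr)\eta+\bigl(\Lambda(\phi)-c\,\epsilon\bigr),
\end{equation}
where
$$\Psi:=k(cK^2-12\chi_P)+\alpha\bigl(b\,K\cdot B-(h-1)B^2\bigr).$$

\medskip
\noindent\emph{Proof of Theorem \ref{irrational}.}
Since $h\geq 1$, we have $c\leq\frac{2k-1}{k-1}$. So the second term in (\ref{master}) is non-negative. The third is non-negative by Theorem \ref{cover}, because $n_y\leq k$.

If $h\geq 2$, the divisor $bK-(2h-2)B$ has degree $0$ on $F$. Hence $b\,K\cdot B-(h-1)B^2\geq b^2K^2/(4h-4)$. Moreover $K^2\geq(4h-4)\chi_P/h$ by \cite{X}. If $h=1$, the canonical bundle formula gives $K^2=0$ and $K\cdot B\geq b\chi_P$. In both cases
$$\Psi\ \geq\ \frac{\chi_P}{h}\bigl(4ck(h-1)+\alpha b^2-12kh\bigr)=\frac{\chi_P}{h}\Bigl(\frac{k+1}{k-1}\,b-6k(h+1)\Bigr)\ \geq\ 0 .$$

The following examples prove sharpness, for any $h\geq 0$. Let $P=C'\times T$, and let $M$ be the exterior product of line bundles of large degrees $m$ on $C'$ and $m'$ on $T$. In the total space of $M$ take the smooth surface
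$$S:\ z^k+a_1z^{k-1}+\cdots+a_k=0,$$
with $a_i\in H^0(P,M^{\otimes i})$ general. The general fibre has monodromy $S_k$, and $b=k(k-1)m$. The class $K_f$ is the pull-back of the ample class $K+(k-1)M$, and $\phi_*\OO_S=\bigoplus_{i=0}^{k-1}M^{-i}$. Hence $K_f^2=4(k-1)(g-1)m'$ and
$$\chi_f=\sum_{i=1}^{k-1}im'(im+h-1)=\frac{m'}{6}\bigl(2(2k-1)(g-1)-k(k+1)(h-1)\bigr).$$
So equality holds.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{main}.}
Sharpness was shown above. Now $P$ is geometrically ruled, so $K^2=\chi_P=0$ and $B\equiv-\frac b2K+aF$ for some $a$. This gives $\Psi=0$. The assumption $g\geq\binom k2$ is equivalent to each of the inequalities
\begin{equation}\label{alpha}
\alpha\leq\frac1{(k-1)(k-2)},\qquad c\leq\frac{2(k-1)}{k-2}.
\end{equation}
By (\ref{master}) it remains to prove that $\Lambda(\phi)\geq c\,\epsilon$. Here $c>\frac{2k-1}{k-1}$, so Theorem \ref{cover} is not enough, and we must choose the model $P$.

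On every geometrically ruled model we have $B^2\geq 0$. This is clear if $P$ has no curve of negative square. Otherwise that curve is a section $C_0$, with $C_0^2=-e<0$. Its multiplicity $\mu$ in $B$ satisfies $\mu\leq k-1<b/2$. From $(B-\mu C_0)\cdot C_0\geq 0$ we get $B^2\geq be(b-2\mu)>0$. We can therefore choose $P$ so that the integer $B^2$ is minimal.

Let $o\in P$, and put $w:=E\cdot B_1$ as in Section 3. The elementary transformation at $o$ changes $B^2$ by $(b-w)^2-w^2$. By minimality, $w\leq b/2=g+k-1$. Lemma \ref{delta} and the assumption $g\geq 3k-4$ show that every infinitely near singular point $y'$ of $Y$ satisfies
$$p(y')\ \leq\ \Bigl\lfloor\frac{g+k-1}{2}\Bigr\rfloor\ \leq\ g+1-k .$$
Write $n=n_{y'}$ and $\gamma=\gamma(y')$. Using Proposition \ref{step} as well, we have
$$2\leq n\leq k\qquad\text{and}\qquad n-2\leq\gamma\leq 2g-n .$$

We check (\ref{cond}). Its first part follows from (\ref{alpha}). For the second, (\ref{alpha}) gives
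$$c-\frac{2n-1}{n-1}=k\alpha-\frac{k-n}{(k-1)(n-1)}\ \leq\ n\alpha\ \leq\ \frac{n(n+1)}{(n-1)(2g-2)} .$$
In our range of $\gamma$ we have $\gamma(2g-2-\gamma)\geq(n-2)(2g-n)$. Consequently
\begin{align*}
Q_c(n,\gamma)&\geq\frac{n+1}{n-1}\cdot\frac{\gamma(2g-2-\gamma)}{2g-2}-\frac{n(n-2)}{n-1}\\
&\geq\frac{(n-2)\bigl(2g-n(n-1)\bigr)}{(n-1)(2g-2)}\ \geq\ 0 .
\end{align*}
Theorem \ref{local} and Proposition \ref{global} now give $\Lambda(\phi)\geq c\,\epsilon$.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{prime}.}
Since $k$ is prime, two distinct rational subfields of index $k$ would generate the function field of the geometric generic fibre. The Castelnuovo--Severi inequality would then force $g\leq(k-1)^2$. So this subfield is unique, and it descends to a function field of genus $0$ over $\mathbb C(T)$. Thus $f$ is of type $(k,0)$. Finally $(k-1)^2+1\geq\max\{\binom k2,3k-4\}$, so Theorem \ref{main} applies.
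\hfill$\Box$

\end{document}
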